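\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[One level is one step in the arc complex]
{One level is one step in the arc complex}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a nontrivial knot in $1$-bridge position with respect to a
Heegaard surface $F$. Cho, McCullough, and Seo showed that the least number
of parallel copies of $F$, joined by tubes, on which $K$ can be leveled is
a distance in the arc complex of $F$. We give a shorter proof. Both
inequalities come from one reversible move, which adds or removes the
bottom level.
\end{abstract}

\maketitle

\section*{Introduction}

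Let $F$ be a Heegaard surface of genus $g$ in a closed orientable
$3$-manifold $M$, with complementary handlebodies $V$ and $W$. A knot $K$
is in \textit{$1$-bridge position} with respect to $F$ when it meets each
handlebody in one properly embedded, boundary-parallel arc. Two integers
measure the complexity of such a position $(F,K)$. The \textit{level
number} is the least $n$ for which $K$ can be moved, respecting the
splitting, onto a stack of $n$ copies of $F$ joined by tubes, so that it
runs along each tube twice. The \textit{arc distance} is the distance, in
the complex of arcs in $F$ joining the two points of $K\cap F$, from the
arcs parallel to $K\cap V$ to those parallel to $K\cap W$.

Knots on stacks of tori occur in M.~Eudave-Mu\~noz's study of
incompressible surfaces~\cite{EM}. Arc distance is modeled on J.~Hempel's
distance for Heegaard splittings~\cite{Hem}, of which D.~Bachman and
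S.~Schleimer gave another version for bridge positions~\cite{BS}. S.~Cho,
D.~McCullough, and A.~Seo proved that the two integers agree for nontrivial
knots \cite[Theorem~3.2]{CMS}, extending the genus-$1$ case from Seo's
dissertation. Theirs is the only earlier proof for arbitrary genus that we
know. For genus-$1$ positions in $S^3$, Cho, Y.~Koda, and Seo later
identified the level number with a length defined by braid
words~\cite{CKS}.

The proof in \cite{CMS} uses two different constructions, each involving
the whole stack. One straightens a leveled knot by a succession of
isotopies, carrying along an auxiliary arc for every tube. The other
normalizes all the arcs of a path near their common endpoints, assembles a
knot from pieces of them, and then finds an isotopy from $K$ to that knot.

In this note we replace both constructions by a recursion. We consider the
set $L_n$ of \emph{all} arcs in $F$ that close up $K\cap W$, after an
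isotopy, to a knot on $n$ levels, whether or not that knot is $K$. Raising
or lowering the stack by one unit shows that $L_{n+1}$ consists of the
neighbors of the arcs in $L_n$ (Proposition~\ref{prop:step}). The same
recursion defines distance in a graph, so the equality follows
(Theorem~\ref{thm:main}). Only the bottom tube is ever examined, and the
only outside result needed is isotopy extension in a surface.

Passing between a tube and an arc across its disk is an idea from
\cite{CMS}, as is stretching an arc along the knot by a product isotopy.
Here that isotopy is applied to all levels at once. It then preserves level
position, which is what makes the recursion possible.

\section{Leveling a $1$-bridge position}
\label{sec:leveling}

We work in the piecewise-linear category, with locally flat isotopies.
Write $k_V=K\cap V$, $k_W=K\cap W$, and $K\cap F=\{x,y\}$. Fix a bicollar
$F\times\mathbb{R}$ of $F=F\times\{0\}$, with $F\times[0,\infty)\subset W$.

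We begin with the terminology of \cite{CMS}. An arc in $F$ is a
\textit{shadow} of $k_V$ if it is isotopic to $k_V$ in $V$ with endpoints
fixed, and likewise for $k_W$ in $W$. Given disks $D_1,\ldots,D_{n-1}$ in
$F$, each disjoint from the next, form a surface $G(D_1,\ldots,D_{n-1})$
from the \textit{levels} $F\times\{0\},\ldots,F\times\{n-1\}$ by replacing
each pair of disks $D_j\times\{j-1,j\}$ with the \textit{tube}
$\partial D_j\times[j-1,j]$. For $n=1$ this surface is $F$. (Other choices
of heights differ from ours by a vertical isotopy.) A knot $J$ is in
\textit{$n$-level position} if it lies on such a surface and meets every
tube in two properly embedded spanning arcs. When $n\geq2$, it follows that
$J\cap F$ is a single arc, meeting $D_1$ exactly in its endpoints.

An \textit{$n$-leveling} of $K$ is an isotopy to a knot in $n$-level
position, during which $k_V$ remains in $V$ and $k_W$ remains in $W$. The
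points $x$ and $y$ may move in $F$. The least $n\geq1$ for which an
$n$-leveling exists is the \textit{level number} of $(F,K)$.

By the isotopy extension theorem \cite[Chapter~4]{RS}, any isotopy of an
arc or of a pair of points in $F$ extends to an isotopy of $F$ starting at
the identity. Extend it further as a product over $F\times[0,n]$, and taper
it off in the bicollar. We call the resulting isotopy $h_t$ of $M$
\textit{horizontal}. Each $h_t^{-1}$ preserves $V$ and $W$, and takes knots
in $n$-level position to knots in $n$-level position.

\begin{definition}
Let $a$ be an arc in $F$ from $x$ to $y$, and let $n\geq1$. An
\textit{$n$-level completion} of $a$ is a knot $a\cup k$ in $n$-level
position, where $a\cap k=\{x,y\}$ and $k$ is isotopic to $k_W$ in $W$ with
endpoints fixed. Let $L_n$ be the set of arcs that have an $n$-level
completion, and let $L_0$ be the set of shadows of $k_W$.
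\end{definition}

\begin{lemma}
For $n\geq1$, the knot $K$ has an $n$-leveling if and only if $L_n$
contains a shadow of $k_V$.
\label{lem:shadow}
\end{lemma}

\begin{proof}
Given an $n$-leveling $K_t$, extend the motion of $x$ and $y$ to a
horizontal isotopy $h_t$. Then $h_t^{-1}(K_t)$ is an $n$-leveling that
fixes $x$ and $y$. It takes $k_V$ to an arc in $V\cap W=F$, which is a
shadow of $k_V$ and belongs to $L_n$.

Conversely, if $a\cup k$ is an $n$-level completion of a shadow $a$ of
$k_V$, move $k_W$ to $k$ and then $k_V$ to $a$. The arcs do not collide if
we keep the interior of $k_V$ pushed off $F$ until the last moment.
\end{proof}

\begin{lemma}
If $n\geq2$, every $a\in L_n$ has an $n$-level completion $J$ with
$J\cap F=a$, and also one whose first disk is disjoint from $a$.
\label{lem:slide}
\end{lemma}

\begin{proof}
Take any $n$-level completion $J$ and any subarc $a'$ of $J\cap F$. Slide
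$a$ to $a'$ through subarcs of $J\cap F$, and extend this motion to a
horizontal isotopy $h_t$. The knots $h_t^{-1}(J)$ are in $n$-level position
and all contain $a$. The arc complementary to $a$ moves in $W$ with its
endpoints fixed, so $h_1^{-1}(J)$ is again a completion of $a$. It is of
the first kind when $a'=J\cap F$, and of the second kind when $a'$ lies in
the interior of the arc $J\cap F$.
\end{proof}

\section{The arc complex}
\label{sec:complex}

Call two arcs in $F$ from $x$ to $y$ \textit{adjacent} if they meet only in
$x$ and $y$. The \textit{arc complex} $\A$ has a vertex for each class of
arcs from $x$ to $y$ under isotopy with endpoints fixed, and distinct
vertices span a simplex when they have pairwise adjacent representatives.
(Removing small disks about $x$ and $y$ gives the equivalent description by
a two-holed surface.) The \textit{arc distance} of $(F,K)$ is the least
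length of an edge path in $\A$ from the class of a shadow of $k_V$ to the
class of a shadow of $k_W$.

Such paths exist by a standard surgery, as in \cite{Hat} and
\cite[Lemma~2.1]{CMS}. Suppose that the interiors of $a$ and $b$ meet
transversely, and let $p$ be the crossing nearest to $y$ along $b$. Follow
$a$ from $x$ to $p$ and then $b$ from $p$ to $y$. A push-off of this arc
is adjacent to $a$ and has fewer crossings with $b$, so repetition leads to
an arc adjacent to $b$.

We can work with arcs rather than their classes. By isotopy extension, the
vertices of a path can be represented, one after another, by successively
adjacent arcs. Such a sequence can be lengthened by appending a parallel
copy of its last arc, and any arc in the class of a shadow is a shadow.
Hence, for $n\geq1$, the arc distance is at most $n$ exactly when
\begin{equation}
\begin{minipage}{0.8\textwidth}
there are arcs $a_0,\ldots,a_n$, each adjacent to the next, such that
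$a_0\in L_0$ and $a_n$ is a shadow of $k_V$.
\end{minipage}
\tag{$*$}\label{eq:chain}
\end{equation}

\section{Arc distance and the bottom level}
\label{sec:distance}

\begin{proposition}
For $n\geq0$, an arc belongs to $L_{n+1}$ if and only if it is adjacent to
an arc in $L_n$.
\label{prop:step}
\end{proposition}

\begin{proof}
For $n=0$ this is the definition of $L_1$, so let $n\geq1$. For an arc
$k\subset F\times[0,\infty)$ from $x$ to $y$, let $k^+$ be obtained by
raising $k$ one unit and attaching the two vertical segments
$\{x,y\}\times[0,1]$. Raising it gradually shows that $k$ and $k^+$ are
isotopic in $W$ with endpoints fixed. We will pass back and forth between
completions
\[
b\cup k\subset G(D_2,\ldots,D_n)
\qquad\text{and}\qquad
a\cup k^+\subset G(D_1,D_2,\ldots,D_n),
\]
where $b$ is an arc across $D_1$. When $n=1$, the surface on the left is
$F$, and $D_2$ is to be read as the empty set.

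Suppose that $a$ is adjacent to $b\in L_n$. By Lemma~\ref{lem:slide}, there
is a completion $b\cup k$ as on the left with $b\cap D_2=\emptyset$. Since
$b$ meets $a\cup k$ only in its endpoints, we can thicken it to a thin disk
$D_1\subset F-D_2$, pinched at those endpoints, with
$D_1\cap(a\cup k)=\{x,y\}\subset\partial D_1$. Then $a\cup k^+$ is a
completion as on the right, so $a\in L_{n+1}$.

Conversely, suppose that $a\in L_{n+1}$. By Lemma~\ref{lem:slide}, it has a
completion $J\subset G(D_1,\ldots,D_n)$ with $J\cap F=a$. Make the two arcs
in the first tube vertical by an isotopy of this surface that fixes the
bottom level and preserves each tube; this is possible because the top of
the first tube is free to turn. Now $J$ has the form $a\cup k^+$. Let $b$
be a properly embedded arc in $D_1$ from $x$ to $y$. It misses $D_2$, and
it meets $a$ and $k$ only in $x$ and $y$, since the same is true of $D_1$.
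So $b$ is adjacent to $a$, and $b\cup k$ is a completion as on the left.
\end{proof}

\begin{theorem}[Cho--McCullough--Seo]
Let $K$ be in $1$-bridge position with respect to $F$, and let $n\geq1$.
Then $K$ has an $n$-leveling if and only if the arc distance of $(F,K)$ is
at most $n$. In particular, if $K$ is nontrivial, then the level number and
the arc distance of $(F,K)$ are equal.
\label{thm:main}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:shadow}, an $n$-leveling exists exactly when $L_n$
contains a shadow of $k_V$. By Proposition~\ref{prop:step}, applied $n$
times, this is condition~\eqref{eq:chain}. The first assertion follows, and
so does the second unless the arc distance is $0$. In that case $k_V$ and
$k_W$ have a common shadow. Moving them to two parallel copies of it takes
$K$ to the boundary of a disk in $F$, so $K$ is trivial.
\end{proof}

Since the arc distance is finite, the theorem shows that every $1$-bridge
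position can be leveled. Minimizing over positions gives the corresponding
statement for knots, which is \cite[Corollary~3.3]{CMS}.

\begin{corollary}
If a nontrivial knot has $1$-bridge positions of genus $g$, then the least
level number among them equals the least arc distance among them.
\end{corollary}

\end{document}
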